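\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The mod-$\ell$ converse theorem]{A short proof of the mod-$\ell$ converse theorem for nilpotent gamma factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $\ell\neq p$ a prime. Moss proved that an irreducible generic $\overline{\mathbb{F}}_\ell$-representation of $GL_n(F)$ is determined by its gamma factors against nilpotent lifts of generic representations of $GL_t(F)$, $t\leq\lfloor n/2\rfloor$. We deduce this from the functional equation by linear algebra and a Poincar\'e series. One lemma on Howe vectors replaces the argument of Jacquet and Liu, and a cocompact lattice replaces the integral Bernstein center. Only the twists with $t=\lfloor n/2\rfloor$ are used.
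\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $F/\mathbb{Q}_p$ is a finite extension with ring of integers $\cO$, uniformizer $\varpi$ and residue field of order $q$, and $k=\overline{\mathbb{F}}_\ell$ with $\ell\neq p$. An \emph{Artin local $k$-algebra} is a finite-dimensional commutative local $k$-algebra. Representations are smooth, and Haar measures take values in $k$.

The group $G=G_n=GL_n(F)$ acts on row vectors, with standard basis $e_1,\dots,e_n$. Let $P$ be the stabilizer of $e_n$ and $U=U_n$ the upper unitriangular group. We fix a nontrivial smooth character $\psi:F\to k^\times$ and put
$$\psi(g)=\psi(g_{1,2}+\dots+g_{n-1,n})$$
for any matrix $g$. This is a character on $U$. Its scalar extension to a $k$-algebra $A$ is written $\psi_A$. With $\omega_n$ the antidiagonal permutation matrix, put
$$g^\iota={}^tg^{-1},\qquad \sigma(g)=\omega_n\,{}^tg\,\omega_n,\qquad g^*=\sigma(g)^{-1}.$$
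Thus $\sigma$ reflects a matrix in its antidiagonal, and $*$ is an automorphism of $G$ that preserves $U$ and inverts $\psi|_U$.

\subsection{The converse theorem}
Let $\tau$ be an irreducible generic $k$-representation of $G_t$. A \emph{nilpotent lift} of $\tau$ is a deformation of its Whittaker model to an admissible submodule of $\Ind_{U_t}^{G_t}\psi_R$, with $R$ an Artin local $k$-algebra (see \S\ref{cowhittaker}). Moss showed that twists by $k$-representations do not always separate the generic $k$-representations of $G_n$, but that twists by nilpotent lifts do.

\begin{thm}[{\cite[Thm 1.2]{moss}}]\label{main}
Let $n\geq2$, and let $\pi_1$, $\pi_2$ be irreducible generic $k$-representations of $G_n$. If
$$\gamma(\pi_1\times\widetilde\tau,X,\psi)=\gamma(\pi_2\times\widetilde\tau,X,\psi)$$
whenever $\widetilde\tau$ is a nilpotent lift of an irreducible generic $k$-representation of $G_t$ with $1\leq t\leq\lfloor n/2\rfloor$, then $\pi_1\cong\pi_2$.
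\end{thm}

We give a simpler proof. It yields Theorem~\ref{full}, which needs only $t=\lfloor n/2\rfloor$ and allows the $\pi_i$ to have coefficients in any Noetherian $k$-algebra. This includes \cite[Thm 7.1]{moss}, from which Moss derives his characterization of the mod-$\ell$ local Langlands correspondence.

Here is the idea. Let $d=n-1-\lfloor n/2\rfloor$, and let $D$ be the difference of normalized Howe vectors of $\pi_1$ and $\pi_2$. The functional equation shows that $D(g)=0$ when the first column of $g$ ends in $d$ zeros. For a Howe vector this forces $D(g)=0$ when the last row of $g$ begins with $d$ zeros (Lemma~\ref{key}). Since $2d<n$, a second use of the functional equation gives $D=0$.

We take as given what is needed to state the theorem, namely the admissibility of irreducible representations and the uniqueness of Whittaker models \cite[II.2.8, III.1.11]{vig}, and the functional equation defining the gamma factors \cite{moss16}. We quote two further classical facts: $SL_n(F)$ has a discrete cocompact subgroup \cite[Thm A]{BH}, and finitely generated linear groups are residually finite \cite{malcev}.

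\subsection{Relation to other work}
The proof in \cite{moss} has three parts. Completeness of Whittaker models is derived from Helm's theory of the integral Bernstein center \cite{helm1,helm2}. Equality of central characters is quoted from \cite{LM}, where it comes from that theory and the stability of gamma factors in characteristic zero. The bound $\lfloor n/2\rfloor$ is obtained by appeal to \cite[\S\S4--6]{LM}, which adapts the proof of Jacquet's conjecture by Jacquet and Liu \cite{JL}. Our deduction of the theorem from the functional equation uses none of these results.

Over $\mathbb{C}$, Chai \cite{chai} and Yan--Zhang \cite{YZ} have given other proofs of Jacquet's conjecture, both using Howe vectors. Both begin with the reduction to supercuspidal representations in \cite{JNS}. Chai then uses unitarity and a kernel formula for Bessel functions, while Yan and Zhang construct a new family of zeta integrals. These steps are not needed here.

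The closest model for \S\ref{converse} is the argument of Nien \cite{nien} and Jiang--Nien--Stevens \cite{JNS}. It applies the functional equation twice, with a symmetry $W(g^{-1})=\overline{W(g)}$ of special Whittaker functions in between. Lemma~\ref{key} does the work of that symmetry for all generic representations. Step~1 of \S\ref{converse} is Chen's argument \cite[Prop 3.1]{chen}, and the use of two mirabolic subgroups is familiar from \cite{CPS}.

The groups $J_m$ and the technique of Lemma~\ref{support} go back to Howe and Rodier \cite{howe,rodier}; see also \cite{baruch} and \cite[\S3]{chai}. Lemma~\ref{commutative} is Gelfand's trick with the involution of \cite{GK}, and Lemma~\ref{approx} is a form of Rodier's approximation of Whittaker models. Cocompact lattices were used in modular representation theory by Dat \cite{dat}. What appears to be new is Lemma~\ref{key}, its use in \S\ref{converse}, and the proof of completeness in \S\ref{completeness}.

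\section{Co-Whittaker modules and nilpotent lifts}\label{cowhittaker}

For a representation $V$ of $G_n$, let $V^{(n)}$ be its quotient by the span of the vectors $uv-\psi(u)v$, $u\in U$. Let $A$ be a commutative Noetherian $k$-algebra.

\begin{defn}
An admissible $A[G_n]$-module $V$ is \emph{co-Whittaker} if $V^{(n)}\cong A$ and $Q^{(n)}\neq0$ for every nonzero quotient $Q$ of $V$.
\end{defn}

For such $V$, let $\lambda$ be the map $V\to V^{(n)}\cong A$. The functions $W_v(g)=\lambda(gv)$ form the \emph{Whittaker model} $\cW(V,\psi)\subset\Ind_U^G\psi_A$. The center acts on $V^{(n)}$, and hence on $\cW(V,\psi)$, by a character $\omega_V:F^\times\to A^\times$. Irreducible generic $k$-representations are co-Whittaker, and are isomorphic to their Whittaker models.

Conjugation by $\diag(1,-1,1,\dots)$ shows that the definition is the same for $\psi^{-1}$. Hence the twist $V^\iota$ of $V$ by $\iota$ is co-Whittaker. The formula $\widetilde W(g)=W(\omega_ng^\iota)$ gives a bijection $\cW(V,\psi^{\pm1})\to\cW(V^\iota,\psi^{\mp1})$.

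\begin{lemma}\label{generate}
Let $V$ be co-Whittaker. Any $W\in\cW(V,\psi)$ with $W(1)\in A^\times$ generates $\cW(V,\psi)$. If $A$ is an Artin local $k$-algebra, the reductions of the functions in $\cW(V,\psi)$ modulo the maximal ideal form the Whittaker model of an irreducible generic $k$-representation.
\end{lemma}
\begin{proof}
If $\lambda(v)$ is a unit, then $(V/A[G]v)^{(n)}=0$, so $v$ generates $V$. If $A$ is Artin local, a function with nonzero reduction has a translate whose value at $1$ is a unit. So the space of reductions is generated by any of its nonzero elements.
\end{proof}

Thus the Whittaker model of a co-Whittaker module over an Artin local $k$-algebra $R$ is a nilpotent lift. Here the reduction, written $\widetilde\tau\otimes_Rk$ in \cite[Def 1.1]{moss}, is understood as a space of $k$-valued functions. These are the same twists as in \cite{moss}: there nilpotent lifts are identified with Whittaker models of co-Whittaker modules (Cor 3.7), and their gamma factors are defined through that identification.

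\section{Howe vectors}\label{howevectors}

Choose $a_0\in F^\times$ so that $x\mapsto\psi(a_0x)$ is trivial on $\cO$ but not on $\varpi^{-1}\cO$. For $m\geq1$ put $a=a_0\varpi^{-2m}$ and
$$L=\bigoplus_{i=1}^n\cO a^ie_i,\qquad \fj=\varpi^m\End_{\cO}(L)=\{x:x_{ij}\in\varpi^ma^{j-i}\cO\},\qquad J=J_m=1+\fj.$$
Let $\nu\in\End_\cO(L)$ be the shift that sends $a^ie_i$ to $a^{i-1}e_{i-1}$ for $i>1$ and kills $e_1$. Let $\fu$ be the space of strictly upper triangular matrices.

The pairing $(x,y)=\psi(a\tr xy)$ takes values in the $p$-power roots of unity and makes $M_n(F)$ its own Pontryagin dual. We have $\fj^\perp=\fj$, while $\fu^\perp$ consists of the upper triangular matrices. Moreover $\psi(1+x)=(\nu,x)$. Since $(\nu,xy)=(\nu x,y)=1$ for $x,y\in\fj$, the function $\psi$ is a character of $J$. The map $\sigma$ preserves $\fj$, $\nu$ and $\psi$.

Let $\cH=C_c^\infty(G,k)$ be the Hecke algebra. Let $\eps_m\in\cH$ be the idempotent $\mathrm{vol}(J_m)^{-1}\psi^{-1}1_{J_m}$, which projects a representation onto its $(J_m,\psi)$-eigenspace. The group $J_m$ is a diagonal conjugate of a principal congruence subgroup, so $J_m=J_m^+J_m^-$, where $J_m^+=J_m\cap U$ and $J_m^-$ is the lower triangular part. As $m\to\infty$, the groups $J_m^+$ increase to $U$ and the groups $J_m^-$ shrink to $1$. If a vector $v$ of a representation $V$ is fixed by $J_m^-$, as it is for large $m$, then
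\begin{equation}\label{average}
\eps_mv=\frac1{\mathrm{vol}(J_m^+)}\int_{J_m^+}\psi(u)^{-1}uv\,du .
\end{equation}
In that case $\eps_mv$ and $v$ have the same image in $V^{(n)}$.

A \emph{Howe vector} of level $m$ is an element of $\eps_m\Ind_U^G\psi_A$. By \eqref{average}, the Whittaker model of a co-Whittaker module contains a Howe vector $W$ with $W(1)=1$ of every sufficiently large level.

\begin{lemma}\label{support}
Let $\fh$ be $\fu$ or $\fj$, and let $\chi$ be $\psi$ or $\psi^{-1}$. Let $\phi$ be a function from $G$ to a $k$-vector space with $\phi(hxj)=\chi(h)\chi(j)\phi(x)$ for $h\in1+\fh$, $x\in G$, $j\in J$.
\begin{enumerate}
\item If $\phi(g)\neq0$, then $g\xi g^{-1}\in\nu+\fh^\perp$ for some $\xi\in\nu+\fj$.
\item If $\phi(g)\neq0$ and $g\in P$, then $g\in(1+\fh)J$.
\item The vector $e_n$ is cyclic for every element of $\nu+\fj$. Two elements of $\nu+\fj$ with the same characteristic polynomial are conjugate under $J$.
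\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\fh\cap g\fj g^{-1}$, evaluating $\phi$ at $(1+x)g=g(1+g^{-1}xg)$ gives $(\nu,x)=(g\nu g^{-1},x)$. So $g\nu g^{-1}-\nu$ lies in $(\fh\cap g\fj g^{-1})^\perp=\fh^\perp+g\fj g^{-1}$, which is (1).

For a matrix $\eta$, define the matrix $c(\eta)$ by $e_n\nu^ic(\eta)=e_n\eta^i$ for $0\leq i<n$. The vectors $a^ne_n\nu^i$ are the given basis of $L$ in reverse order. Hence $c(\nu+\fj)\subset J$ and $c(\nu+\fu^\perp)\subset U$. If $g\in P$, then $c(g\xi g^{-1})g=c(\xi)$, so (1) implies (2). For $\xi\in\nu+\fj$ the matrix $c(\xi)$ is invertible, so $e_n$ is cyclic, and $c(\xi)\xi c(\xi)^{-1}$ is the companion matrix of $\xi$ in the basis $e_n\nu^i$. This gives (3).
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{key}
Let $0\leq d<n$, and let $D$ be a Howe vector. If $D$ vanishes on all elements of $G$ whose first column ends in $d$ zeros, then it vanishes on all elements whose last row begins with $d$ zeros.
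\end{lemma}
\begin{proof}
Suppose that $e_ng$ begins with $d$ zeros and that $D(g)\neq0$. Let $v\in L\smallsetminus\varpi L$ be a scalar multiple of $e_ng$. By Lemma~\ref{support}(1) there is $\xi\in\nu+\fj$ with $\eta=g\xi g^{-1}\in\nu+\fu^\perp$. The vectors $e_n\eta^i$, $0\leq i<d$, have the same span as $e_{n-d+1},\dots,e_n$. Since $e_n\eta^ig=e_ng\xi^i$, the last $d$ rows of $g$ have the same span as
$$v,\ v\xi,\ \dots,\ v\xi^{d-1}.$$
These vectors are congruent modulo $\varpi^mL$ to
$$v,\ v\nu,\ \dots,\ v\nu^{d-1}.$$
Now $\nu$ shifts coordinates one place to the left, and $v$ begins with $d$ zeros. So each vector in the second list has first coordinate zero. Their reductions modulo $\varpi L$ have their first nonzero coordinates in distinct places, so the second list extends to a basis of $L$.

Let $j$ send $v\nu^i$ to $v\xi^i$ for $0\le i<d$ and fix the rest of this basis. Then $j\in J$, and the last $d$ rows of $gj^{-1}$ lie in the span of the second list. Thus the first column of $gj^{-1}$ ends in $d$ zeros, and $D(g)=\psi(j)D(gj^{-1})=0$, a contradiction.
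\end{proof}

\section{Completeness of Whittaker models}\label{completeness}

This section gives a direct proof of the following statement, which is \cite[Cor 5.2]{moss}. Here $n\geq1$ is arbitrary.

\begin{thm}\label{vanishing}
Let $H\in\cInd_U^G\psi^{-1}$ be nonzero. There are an Artin local $k$-algebra $R$, a co-Whittaker $R[G]$-module $V$, and $W\in\cW(V,\psi)$ such that
$$\int_{U\backslash G}H(g)W(g)\,dg\neq0.$$
\end{thm}

The ring $R$ will be a quotient of $\eps_m\cH\eps_m$. We need two facts about this algebra.

\begin{lemma}\label{commutative}
The algebra $\eps_m\cH\eps_m$ is commutative.
\end{lemma}
\begin{proof}
The map $\phi\mapsto\phi\circ\sigma$ is an anti-involution of the algebra, and we show that it is the identity. It suffices to check that $\phi(\sigma(g))=\phi(g)$ when $\phi(g)\neq0$. By Lemma~\ref{support}(1) and (3), after multiplying $g$ on the left by an element of $J$, we may assume that $g$ commutes with some $\xi\in\nu+\fj$. As $\xi$ has a cyclic vector, $g$ is a polynomial in $\xi$. By Lemma~\ref{support}(3), $\sigma(\xi)=j\xi j^{-1}$ for some $j\in J$. Hence $\sigma(g)=jgj^{-1}$, and $\phi(\sigma(g))=\phi(g)$.
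\end{proof}

\begin{lemma}\label{approx}
If a representation $V$ is generated by $\eps_mV$, then the map $\eps_mV\to V^{(n)}$ is bijective.
\end{lemma}
\begin{proof}
Write $\eps=\eps_m$ and $\eps'=\eps_M$ with $M\geq m$, and let $v\in\eps V$. Lemma~\ref{support}(2) shows that $\eps u\eps=0$ for $u\in U\smallsetminus J_m^+$. Since $J_M^-$ fixes $v$, formula \eqref{average} gives
$$\eps\eps'v=\kappa v,\qquad \kappa=[J_M^+:J_m^+]^{-1}\in k^\times.$$
If $v$ maps to zero in $V^{(n)}$, then $\eps'v=0$ for large $M$ by \eqref{average}, so $v=0$.

For surjectivity, it is enough to treat the vectors $gv$ with $g\in G$ and $v\in\eps V$. Lemma~\ref{commutative} at level $M$ gives
$$\kappa^2\eps'gv=(\eps'g\eps\eps')(\eps'\eps\eps')v=(\eps'\eps\eps')(\eps'g\eps\eps')v.$$
Hence $\eps'gv=\eps'v'$ for some $v'\in\eps V$. Take $M$ so large that $J_M^-$ fixes $gv$. Then $gv$ and $v'$ have the same image in $V^{(n)}$, by \eqref{average}.
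\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
After a right translation we may assume $H(1)\neq0$. Write $H(g)=\int_U\psi(u)f(ug)\,du$ with $f\in\cH$. Choose $m$ so that $J_m^-$ fixes $H$, and put $\eps=\eps_m$. Let $G$ act on $\cH\eps$ by left translation. The linear form $x\mapsto\int_U\psi(u)x(u)\,du$ factors through $(\cH\eps)^{(n)}$, and its value at $f\eps$ is
$$\frac1{\mathrm{vol}(J)}\int_J\psi(j)H(j)\,dj=H(1)\neq0.$$
By Lemma~\ref{approx}, $f\eps$ has the same image in $(\cH\eps)^{(n)}$ as some nonzero $h\in\eps\cH\eps$.

We next find an admissible representation on which $h$ acts nontrivially. The scalar $\varpi$ and a discrete cocompact subgroup of $SL_n(F)$ generate a discrete cocompact subgroup $\Lambda$ of $G$. It is finitely generated because $G$ is compactly generated, so it is residually finite. Let $C$ be the support of $h$. The set $\Lambda\cap C^{-1}C$ is finite, and by passing to a subgroup of finite index we may assume that it is $\{1\}$. The representation $V_0=C^\infty(G/\Lambda,k)$ is admissible, since $G/\Lambda$ is compact. The Poincar\'e series $x^\Lambda(g)=\sum_{\delta\in\Lambda}x(g\delta)$ defines a $G$-map $\cH\to V_0$, and $h^\Lambda$ agrees with $h$ on $C$. Thus $h\cdot\eps^\Lambda=h^\Lambda\neq0$.

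By Lemma~\ref{commutative}, the image of $\eps\cH\eps$ in $\End_k(\eps V_0)$ is a finite product of Artin local $k$-algebras. Let $R$ be a factor in which $h$ is nonzero, and let $N$ be the corresponding summand of $\eps V_0$. Put
$$V=\{x|_N:x\in\cH\eps\}\subset\Hom_k(N,V_0),$$
with $G$ acting through $V_0$ and $R$ acting through $N$. This $R[G]$-module is admissible, because $N$ is finite-dimensional. It is generated by the inclusion $v:N\to V_0$, and $\eps V=Rv$ is free of rank one. Lemma~\ref{approx}, applied to $V$ and to its quotients, shows that $V$ is co-Whittaker and that $\lambda$ is injective on $\eps V$. Finally, $x\mapsto\lambda(xv)$ factors through $(\cH\eps)^{(n)}$, so
\[
\int_{U\backslash G}H(g)W_v(g)\,dg=\int_Gf(g)\lambda(gv)\,dg=\lambda(f\eps v)=\lambda(hv)\neq0.\qedhere
\]
\end{proof}

\section{Rankin--Selberg gamma factors}\label{gamma}

Let $1\leq t<n$. Let $V$ be a co-Whittaker $A[G_n]$-module and $V'$ a co-Whittaker $R[G_t]$-module, with $R$ an Artin local $k$-algebra. For $W\in\cW(V,\psi)$, $W'\in\cW(V',\psi^{-1})$ and $0\leq i\leq n-t-1$, put
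$$\Psi_i(W,W')=\sum_{r\in\mathbb{Z}}X^r\int_{M_{i,t}(F)}\int_{U_t\backslash G_t^r}W\begin{pmatrix}g&&\\x&I_i&\\&&I_{n-t-i}\end{pmatrix}\otimes W'(g)\,dg\,dx,$$
where $G_t^r$ is the set on which the determinant has valuation $r$. Note that $\Psi_{n-t-1}(W,W')$ depends on $W$ only through $W|_P$.

Let $\cR\subset(A\otimes_kR)((X))$ be the ring obtained from $(A\otimes_kR)[X^{\pm1}]$ by inverting the Laurent polynomials whose first and last coefficients are units. Let $\sharp$ be its involution $X\mapsto q^{n-t-1}/X$. Put
$$\alpha=\begin{pmatrix}0&I_{n-t}\\I_t&0\end{pmatrix},\qquad \widehat W(g)=W(g^*\alpha).$$
Then $\alpha^*=\alpha^{-1}$, and $\widehat W$ is the right translate of $\widetilde W$ by $\diag(I_t,\omega_{n-t})$. The gamma factor is defined by the following extension of the functional equation of \cite{JPSS}.

\begin{thm}[\cite{moss16}]
The series $\Psi_i(W,W')$ lie in $\cR$. There is a unique element $\gamma=\gamma(V\times V',X,\psi)$ of $\cR$ such that, for all $W$, $W'$ and $i$,
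\begin{equation}\label{fe}
\omega_{V'}(-1)^{n-1}\,\gamma\,\Psi_i(W,W')=\Psi_{n-t-1-i}(\widehat W,\widetilde{W'})^\sharp .
\end{equation}
\end{thm}

The element $\gamma$ is not a zero divisor. Indeed, if $y\gamma=0$, then by \eqref{fe} the element $y^\sharp$ kills all the series attached to $(V^\iota,V'^\iota,\psi^{-1})$. Uniqueness of the gamma factor of that triple forces $y=0$.

\begin{lemma}\label{detect}
Let $D\in\Ind_U^G\psi_A$. Suppose that $\Psi_0(D,W')=0$ for all $R$, $V'$ and $W'$ as above. Then $D(1)=0$. The same holds with $\psi$ and $\psi^{-1}$ exchanged.
\end{lemma}
\begin{proof}
Let $H(g)=D(\diag(g,I_{n-t}))$ for $g\in G_t^0$, and $H(g)=0$ on the rest of $G_t$. If $H$ is nonzero somewhere on $\diag(y_1,\dots,y_t)GL_t(\cO)$, then smoothness and $U$-equivariance of $D$ bound $|y_1/y_2|,\dots,|y_{t-1}/y_t|,|y_t|$ from above. Since $|y_1\cdots y_t|=1$, the support of $H$ is compact modulo $U_t$. The constant term of $\Psi_0(D,W')$ is $\int_{U_t\backslash G_t}H\otimes W'$. By Theorem~\ref{vanishing}, which holds for every $\psi$, we get $\mu\circ H=0$ for every linear form $\mu:A\to k$. Hence $H=0$.
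\end{proof}

\section{Proof of the converse theorem}\label{converse}

Theorem~\ref{main} follows from Lemma~\ref{generate} and the case $A=k$ of the next result.

\begin{thm}\label{full}
Let $n\geq2$ and $t=\lfloor n/2\rfloor$. Let $V_1$, $V_2$ be co-Whittaker $A[G_n]$-modules, with $A$ a Noetherian $k$-algebra. Suppose that
$$\gamma(V_1\times V',X,\psi)=\gamma(V_2\times V',X,\psi)$$
for every Artin local $k$-algebra $R$ and every co-Whittaker $R[G_t]$-module $V'$. Then $\cW(V_1,\psi)=\cW(V_2,\psi)$.
\end{thm}
\begin{proof}
Choose Howe vectors $W_i\in\cW(V_i,\psi)$ of the same level with $W_i(1)=1$, and put $D_0=W_1-W_2$. By Lemma~\ref{generate} it suffices to prove that $D_0=0$. Since $D_0(1)=0$, Lemma~\ref{support}(2), applied to $D_0$ and to $g\mapsto D_0(g^*)$, shows that $D_0$ vanishes on $P$ and on $P^*$.

Let $\cD=\cW(V_1,\psi)+\cW(V_2,\psi)$, a space stable under right translation. Put $d=n-t-1$. Let $Y$ be the $(t+1)$-dimensional space of row vectors that begin with $d$ zeros, and let
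$$\Omega=\{g\in G:e_ng^{-1}\in Y\}.$$

\emph{Step 1. If $D\in\cD$ vanishes on $P$, then it vanishes on $U\alpha P$. If it vanishes on $P^*$, then it vanishes on $(U\alpha P)^*$.}

The gamma factors agree, so \eqref{fe} holds for all elements of $\cD$. If $D|_P=0$, then \eqref{fe} with $i=d$ gives $\Psi_0(\widehat D,\widetilde{W'})=0$ for all $V'$ and $W'$. By Lemma~\ref{detect}, $D(\alpha)=\widehat D(1)=0$.

If $D|_{P^*}=0$, put $D'(g)=D(g\alpha^{-1})$, so that $\widehat{D'}|_P=0$. Since $\gamma$ is not a zero divisor, \eqref{fe} with $i=0$ gives $\Psi_0(D',W')=0$ for all $V'$ and $W'$. By Lemma~\ref{detect}, $D(\alpha^*)=D'(1)=0$.

Now apply these conclusions to the right translates of $D$ by $P$ and by $P^*$, respectively, and use left $U$-equivariance.

\emph{Step 2. Step 1 holds with $\Omega$ in place of $U\alpha P$.}

Since $e_n\alpha^{-1}=e_{d+1}$, the set $U\alpha P$ consists of those $g$ for which $e_ng^{-1}$ begins with $d$ zeros followed by a $1$. For $z\in F^\times$, let $y_z$ be the elementary unipotent matrix with entry $-z$ in position $(n,d+1)$. Then $e_n(zy_z)^{-1}=e_{d+1}+z^{-1}e_n$, so $D_0(zy_z)=0$ by Step~1. For all small $z$ the matrix $y_z$ fixes $W_1$ and $W_2$, and this equation reads $\omega_{V_1}(z)=\omega_{V_2}(z)$. Such $z$ generate $F^\times$, so $\cD$ has a central character.

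We may therefore replace $U\alpha P$ by $F^\times U\alpha P$ in Step~1, and then by its closure, as our functions are locally constant. The map $g\mapsto e_ng^{-1}$ is open, and the vectors whose $(d+1)$st coordinate is nonzero are dense in $Y$. So the closure is $\Omega$.

\emph{Step 3. $D_0=0$.}

By Step~2, $D_0$ vanishes on $\Omega^*=\{g:e_n\sigma(g)\in Y\}$. This is the set of elements whose first column ends in $d$ zeros. By Lemma~\ref{key}, $D_0$ vanishes on every element whose last row lies in $Y$.

Let $g\in G$. Since $2\dim Y>n$, the space $Y\cap Yg$ is nonzero, so there is $h\in G$ with $e_nh\in Y\cap Yg$. Every element of $Ph$ has last row $e_nh\in Y$. Thus the function $x\mapsto D_0(xh)$ vanishes on $P$, and hence on $\Omega$ by Step~2. But $gh^{-1}\in\Omega$, because $e_nhg^{-1}\in Y$. Therefore $D_0(g)=0$.
\end{proof}

\end{document}
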